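\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\rr}{\sqrt{\rho}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Navier-Stokes-Fourier-Korteweg Equations]{On the existence and weak-strong uniqueness of weak solutions with vacuum to the Navier-Stokes-Fourier-Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

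\begin{abstract}
We study a viscous, capillary and heat-conducting fluid on the three-dimensional torus. The viscosity is proportional to the density, the capillarity is constant and the heat conductivity is $k\theta^a$ with $a>2/5$. We construct global weak solutions for initial data of any size, and we show that they agree with the smooth solution as long as the latter exists. Vacuum is allowed, the perfect gas and non-monotone pressures are covered, and no friction, singular pressure or other mechanism confining the density is added. The proof combines truncations of velocity and density at different scales with a Galerkin scheme that satisfies the energy and BD entropy identities exactly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We consider, for $(t,x)\in(0,T)\times\T$, the Navier-Stokes-Fourier-Korteweg system
\begin{align}
&\partial_t\rho+\dive(\rho u)=0,\label{eq:1}\\
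&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p-2\nu\dive(\rho Du)-\kappa\rho\nabla\Delta\rho=0,\label{eq:2}\\
&\partial_t(\rho\theta)+\dive(\rho\theta u)+\theta p_1(\rho)\dive u-k\dive(\theta^a\nabla\theta)=2\nu\rho|Du|^2,\label{eq:3}
\end{align}
where $p=p_0(\rho)+\theta p_1(\rho)$, together with the initial conditions
\begin{equation}\label{eq:id}
(\rho,\rho u,\rho\theta)|_{t=0}=(\rho^0,\rho^0u^0,\rho^0\theta^0).
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the temperature $\theta>0$. The constants $\nu,\kappa,k$ are positive, and the unit of temperature is chosen so that the specific heat is $1$. Our goal is a theory of global weak solutions for large data: we prove that they exist and that they obey the weak-strong uniqueness principle.

These equations belong to the class derived by Dunn and Serrin \cite{DS}, and they are a basic diffuse interface model for liquid-vapour flows with heat transfer \cite{AMW}. Set
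\[
\Pi(\rho)=\rho\int_1^\rho\frac{p_0(z)}{z^2}\,dz,\qquad P(\rho)=\int_1^\rho\frac{p_1(z)}{z^2}\,dz,\qquad s=\log\theta-P(\rho).
\]
Smooth solutions conserve the total energy
\[
E=\int\rho\frac{|u|^2}{2}+\rho\theta+\Pi(\rho)+\frac\kappa2|\nabla\rho|^2\,dx,
\]
and for them \eqref{eq:3} is equivalent to the entropy balance
\begin{equation}\label{eq:entropy}
\partial_t(\rho s)+\dive(\rho su)-\frac ka\Delta\theta^a=\frac{2\nu\rho|Du|^2}{\theta}+\frac{4k}{a^2}|\nabla\theta^{\frac a2}|^2.
\end{equation}

For heat-conducting Korteweg fluids, strong solutions are known locally in time or for small data \cite{H,K}, and for large data in one dimension \cite{CHZ}. The multidimensional large data theory has been developed for barotropic fluids. Bresch, Desjardins and Lin \cite{BDL} introduced the estimate now called BD entropy and obtained solutions tested against functions of the form $\rho\phi$. Antonelli and Spirito proved compactness \cite{AS1} and then existence \cite{AS2} for the usual weak formulation. Recently J\"ungel and Philipp \cite{JP} extended this to capillarity coefficients $\rho^\alpha$, $-1\le\alpha\le0$, and global strong solutions have been found for the quantum coefficient $1/\rho$, see e.g.\ \cite{HMZ}. To our knowledge, global solvability of \eqref{eq:1}-\eqref{eq:3} for large data in more than one dimension was open.

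The starting point of our proof is the idea of \cite{AS1}, which in turn builds on the velocity renormalization of Lacroix-Violet and Vasseur \cite{LV}. The available bounds do not exclude concentrations of $\rho u\otimes u$. One therefore passes to the limit in the equation for $\rho\chi(\rho)\beta(u)$, where $\chi$ and $\beta$ are truncations, and balances their two scales so that all the remainders vanish. Three further difficulties have to be overcome here.

First, the total energy no longer controls the viscous dissipation, and the BD entropy contains the unsigned term $\nabla\theta\cdot\nabla\rho$. We use Feireisl's multiplier $\theta^{-\omega}$ \cite{F} together with the $L^6$ bound on $\rho$ that comes from capillarity. This bounds $\iint\rho\theta^2$ whenever $a>2/5$, and both estimates then close. The range includes the exponents $a\in[1/2,1]$ of the kinetic theory of gases.

Second, approximate solutions must satisfy all these estimates at once. We use a Galerkin method in which $\rho$ and $\rho u$ are trigonometric polynomials and the momentum equation is tested with trigonometric polynomials divided by $\rho$. Both $u$ and $\nabla\log\rho$ are then admissible test functions. The equations \eqref{eq:1} and \eqref{eq:3} are left unchanged, and no higher order regularization is needed.

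Third, the approximate density is kept positive by a singular drag, a device used by Li and Xin \cite{LX}. We do not know that this drag tends to zero in $L^1$. We get rid of it by cutting off the density also near the vacuum, on a logarithmic scale, and by keeping this cut-off until the approximation has been removed.

We close with some comments on the case $\kappa=0$. For barotropic fluids with viscosity $\nu\rho$, global weak solutions were obtained in \cite{VY,LX} by means of the Mellet-Vasseur inequality \cite{MV}, which is not known in the presence of constant capillarity. For heat-conducting fluids with degenerate viscosity, Bresch and Desjardins \cite{BD} require a cold pressure singular at vacuum and a conductivity comparable to $(1+\rho)(1+\theta^a)$ with $a\ge2$. The preprint \cite{GX} addresses the perfect gas, again with $a\ge2$. For non-degenerate viscosity we refer to \cite{F,FN}. Our uniqueness proof adapts the relative energy of Feireisl and Novotn\'y \cite{FN2} and its Korteweg version by Giesselmann, Lattanzio and Tzavaras \cite{GLT}; see also \cite{CD} for the barotropic case.

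\subsection*{Organization of the paper.}
Section \ref{sec:pre} contains the definition of weak solutions and the two main theorems. In Section \ref{sec:apriori} we build the approximate solutions and estimate them. The existence theorem is proved in Section \ref{sec:comp} and the uniqueness theorem in Section \ref{sec:ws}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
The torus has unit volume. We write $\int$ and $\iint$ for integrals over $\T$ and $(0,T)\times\T$, we abbreviate $L^q(0,T;L^p(\T))$ to $L^q_tL^p_x$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. We set $(\nabla u)_{li}=\partial_iu^l$, and $Du$, $Au$ are the symmetric and antisymmetric parts of $\nabla u$.

The Aubin-Lions lemma is used in the following form \cite{S}. Let $X\subset Y\subset Z$ be Banach spaces, the first embedding being compact, and let $1\le q<\infty$. A sequence bounded in $L^q_tX$, whose time derivatives are bounded in $L^1_tZ$ or as $Z$-valued measures, is precompact in $L^q_tY$. A sequence bounded in $L^\infty_tX$, with time derivatives bounded in $L^\infty_tZ$, is precompact in $C([0,T];Y)$.

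\subsection{Definition of weak solutions and statement of the main results}
Throughout the paper $p_0,p_1\in C^1([0,\infty))\cap C^\infty((0,\infty))$ vanish at $0$ and, for some $R>0$,
\begin{equation}\label{eq:hyp}
-R\rho\le p_0'(\rho)\le R(1+\rho^4),\qquad 0\le p_1'(\rho)\le R,\qquad a>\tfrac25.
\end{equation}
In particular $0\le p_1\le R\rho$, $|P|\le R|\log\rho|$ and $-C(1+\rho^2)\le\Pi\le C(1+\rho^5)$. On the initial data we assume
\begin{equation}\label{eq:hyid}
\begin{gathered}
\rho^0\ge0,\qquad \textstyle\int\rho^0>0,\qquad \rho^0,\sqrt{\rho^0}\in H^1(\T),\\
\sqrt{\rho^0}u^0\in L^2(\T),\qquad \theta^0\ge\theta_*>0,\qquad\rho^0\theta^0\in L^1(\T),
\end{gathered}
\end{equation}
with $\theta_*$ a constant. Their energy and specific entropy are denoted by $E^0$ and $s^0$.

As in \cite{LV,AS2}, the quantity $\rr\nabla u$ is represented by a tensor $\MT$. We call $\MS$ its symmetric part and put
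\[
\Sigma=2\nu\rr\,\MS-p\,\mathbb I,\qquad \sigma=\frac{2\nu|\MS|^2}{\theta}+\frac{4k}{a^2}|\nabla\theta^{\frac a2}|^2.
\]

\begin{definition}\label{def:ws}
Let $\rho\ge0$, $\theta>0$, and let $u$ and $\MT$ vanish on $\{\rho=0\}$. We call $(\rho,u,\theta,\MT)$ a weak solution of \eqref{eq:1}-\eqref{eq:id} if the following hold, with $\phi$ ranging over $C^\infty_c([0,T)\times\T)$.
\begin{enumerate}
\item Integrability conditions.
\begin{gather*}
\rho\in L^\infty_tH^1_x\cap L^2_tH^2_x,\quad\rr\in L^\infty_tH^1_x,\quad\rr u\in L^\infty_tL^2_x,\quad\MT\in L^2_{t,x},\\
\rho\theta\in L^\infty_tL^1_x,\quad\rr\,\theta\in L^2_{t,x},\quad\theta^{\frac a2}\in L^2_tH^1_x,\quad1/\theta\in L^\infty_{t,x}.
\end{gather*}
\item Velocity gradient. For every $\beta\in C_c^\infty(\R^3)$, in the sense of distributions,
\begin{equation}\label{eq:chain}
\nabla(\rho\beta(u))=\beta(u)\nabla\rho+\rr\,\MT^{T}\nabla_y\beta(u).
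\end{equation}
\item Continuity equation.
\[
\int\rho^0\phi(0)+\iint\rho(\partial_t\phi+u\cdot\nabla\phi)=0.
\]
\item Momentum equation. For $l=1,2,3$,
\begin{equation}\label{eq:wmom}
\int\rho^0u^{0,l}\phi(0)+\iint\Big[\rho u^l(\partial_t\phi+u\cdot\nabla\phi)-(\Sigma\nabla\phi)^l-\kappa\Delta\rho\,\partial_l(\rho\phi)\Big]=0.
\end{equation}
\item Entropy inequality. If $\phi\ge0$,
\[
\int\rho^0s^0\phi(0)+\iint\Big[\rho s(\partial_t\phi+u\cdot\nabla\phi)-\frac ka\nabla\theta^a\cdot\nabla\phi+\sigma\phi\Big]\le0.
\]
\item Energy inequality. $E(t)\le E^0$ for a.e.\ $t\in(0,T)$.
\end{enumerate}
\end{definition}

Taking $\beta=\beta^l_\delta$ from Section \ref{sec:trunc} in \eqref{eq:chain} and letting $\delta\to0$ gives the more familiar relation
\begin{equation}\label{eq:T}
\nabla(\rho u)=2\rr u\otimes\nabla\rr+\rr\,\MT.
\end{equation}

\begin{theorem}\label{teo:main}
Assume \eqref{eq:hyp} and \eqref{eq:hyid}. For every $T>0$ the problem \eqref{eq:1}-\eqref{eq:id} has a weak solution.
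\end{theorem}

\begin{theorem}\label{teo:ws}
Assume \eqref{eq:hyp}. Let $(r,U,\Theta)$ be a smooth solution of \eqref{eq:1}-\eqref{eq:3} on $[0,T]\times\T$ with $r,\Theta>0$. Then every weak solution with the same initial data satisfies $(\rho,u,\theta)=(r,U,\Theta)$ almost everywhere.
\end{theorem}

\begin{remark}
Condition \eqref{eq:hyp} holds for the perfect gas $p=R\rho\theta$ and for non-monotone laws such as $p=R\rho\theta-c_1\rho^2+c_2\rho^3$ with $c_1,c_2\ge0$. It also holds for laws which coincide with the van der Waals law up to any given density below close packing. The singularity at close packing itself is not covered, nor is a constant heat conductivity.
\end{remark}

\begin{remark}
As in \cite{AS1}, we cannot exclude that kinetic energy of the approximate solutions is lost in the vacuum. For this reason the total energy satisfies an inequality, as it does in \cite{F}. Theorem \ref{teo:ws} shows that the formulation is still strong enough to single out smooth solutions.
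\end{remark}

\subsection{Three elementary inequalities}
\begin{lemma}\label{lem:el}
\begin{enumerate}
\item Let $\rho,\theta\ge0$, $\int\rho\ge1/K$ and $\|\rho\|_2+\int\rho\theta\le K$. With $L=2K^2$,
\begin{equation}\label{eq:poinc}
\|g\|_6\le C(K)\Big(\|\nabla g\|_2+\int_{\{\theta\le L\}}\rho|g|\Big)\qquad\text{for all }g\in H^1(\T).
\end{equation}
\item If $0<\rho\in H^2(\T)$, then
\begin{equation}\label{eq:min}
\|1/\rho\|_\infty^{12}\le C\|\rho\|_{H^2}^6\int\rho^{-18}.
\end{equation}
\item (Lions-Villani \cite{LiV}.) If $0\le z\in H^2(\T)$, then $\|\nabla\sqrt z\|_4^2\le C\|z\|_{H^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\{\theta\le L\}$ carries mass at least $1/(2K)$. Hence the mean $\bar g$ obeys $|\bar g|/(2K)\le\int_{\{\theta\le L\}}\rho|g|+K\|g-\bar g\|_2$, and we apply the Sobolev-Poincar\'e inequality.

(2) Since $H^2\subset C^{1/2}$, we have $\rho\le2\min\rho$ on a ball of radius $c(\min\rho/\|\rho\|_{H^2})^2$. Integrate $\rho^{-18}$ over this ball.

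(3) For smooth positive $z$ we have $\int|\nabla z|^4/z^2=\int\dive(|\nabla z|^2\nabla z)/z$. Apply the Cauchy-Schwarz inequality and conclude by approximation.
\end{proof}

\section{Approximate solutions and a priori estimates}\label{sec:apriori}
\subsection{The Galerkin scheme}
Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable, and let $F_n\in X_n$ be the Fej\'er kernel. We set $\e=n^{-18}$ and define smooth data by
\[
\rho_n^0=F_n*\rho^0+\frac1n,\qquad\rho^0_nu^0_n=F_n*(\rho^0u^0),\qquad\rho^0_n\theta^0_n=F_n*(\rho^0\theta^0)+\frac{\theta_*}{n}.
\]
Since $F_n\ge0$, the Cauchy-Schwarz inequality gives
\[
\|\sqrt{\rho^0_n}u^0_n\|_2\le\|\sqrt{\rho^0}u^0\|_2,\qquad\|\nabla\sqrt{\rho_n^0}\|_2\le\|\nabla\sqrt{\rho^0}\|_2 .
\]
Moreover $\theta^0_n\ge\theta_*$, $\e\int(\rho_n^0)^{-18}\le1$, $\rho^0_n\to\rho^0$ in $H^1$ and $\limsup E_n^0\le E^0$. We let $n$ run through a subsequence along which $\rho^0_n$, $\rho^0_nu^0_n$ and $\rho^0_n\theta^0_n$ converge almost everywhere. Then $\rho_n^0s_n^0\to\rho^0s^0$ almost everywhere, and also in $L^1$, because this sequence is bounded in $L^2$.

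Fix $N\ge n$. We look for $\rho(t)\in X_N$, $m(t)\in X_N^3$ and $\theta(t,x)$, with the above data, such that $(\rho,u,\theta)$, where $u=m/\rho$, solves \eqref{eq:1} and \eqref{eq:3} pointwise and
\begin{equation}\label{eq:gal}
\int\mathcal M\cdot\frac{\varphi}{\rho}=0\qquad\text{for all }\varphi\in X_N^3 .
\end{equation}
Here
\[
\mathcal M=\rho(\partial_tu+u\cdot\nabla u)+\nabla p-2\nu\dive(\rho Du)-\kappa\rho\nabla\Delta\rho-\e\rho\Delta m+\e\rho^{-18}u .
\]

\begin{lemma}\label{lem:loc}
This problem has a classical solution with $\rho>0$ on an interval $[0,T^*)$. Either $T^*=\infty$, or $\|\rho\|_\infty+\|1/\rho\|_\infty+\|m\|_\infty$ is unbounded on $[0,T^*)$. Moreover,
\begin{equation}\label{eq:low}
\theta(t,x)\ge\Big(\frac1{\theta_*}+\frac{3R^2t}{8\nu}\Big)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Given a Lipschitz curve $m$ in $X_N^3$, define $\rho=\rho^0_n-\int_0^t\dive m\in X_N$. As long as $\rho>0$, equation \eqref{eq:3} reads
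\[
\partial_t\theta+u\cdot\nabla\theta-\frac k\rho\dive(\theta^a\nabla\theta)=2\nu|Du|^2-\theta\frac{p_1(\rho)}{\rho}\dive u.
\]
The right-hand side lies between $-3R^2\theta^2/(8\nu)$ and $C(\|\nabla u\|_\infty)(1+\theta)$. The comparison principle yields \eqref{eq:low} and an upper bound on $\theta$. The equation is thus uniformly parabolic, and by \cite[Chapter V]{LSU} it has a unique solution, which obeys Schauder estimates. It follows that $\theta$ depends continuously on $m$, in the uniform norms, on sets of equi-Lipschitz curves.

The form $\int\rho^{-1}\varphi\cdot\varphi'$ is positive definite on $X_N^3$, and $\theta$ enters \eqref{eq:gal} only through $\int\theta p_1\dive(\varphi/\rho)$. Hence \eqref{eq:gal} can be written as $\partial_tm=\mathcal G(\rho,m,\theta)$, where $\mathcal G$ is continuous and is bounded in terms of the sup norms of $\rho$, $1/\rho$, $m$, $\theta$. Choose $\Lambda$ large and then $\tau$ small, depending only on the initial values of these four norms. Then $m\mapsto m(0)+\int_0^t\mathcal G$ maps the compact convex set of $\Lambda$-Lipschitz curves on $[0,\tau]$ starting at $\rho^0_nu_n^0$ continuously into itself. Schauder's theorem gives a solution, and we iterate. On bounded time intervals $\|\theta\|_\infty$ is controlled by the other three norms, which gives the alternative.
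\end{proof}

\subsection{Energy and BD entropy}
\begin{proposition}\label{prop:id}
Let $w=u+2\nu\nabla\log\rho$ and $J_\e=\e\int(|\nabla m|^2+\rho^{-18}|u|^2)$. Then
\begin{equation}\label{eq:mech}
\frac d{dt}\int\Big(\rho\frac{|u|^2}2+\Pi+\frac\kappa2|\nabla\rho|^2\Big)+2\nu\int\rho|Du|^2+J_\e=\int\theta p_1\dive u,
\end{equation}
and
\begin{equation}\label{eq:bd}
\begin{aligned}
&\frac d{dt}\int\Big(\rho\frac{|w|^2}2+\Pi+\big(\frac\kappa2+\nu\e\big)|\nabla\rho|^2+\frac{\nu\e}{171}\rho^{-18}\Big)+2\nu\int\rho|Au|^2\\
&\qquad+2\nu\kappa\int|\Delta\rho|^2+2\nu\int\nabla p\cdot\nabla\log\rho+J_\e=\int\theta p_1\dive u.
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
Both $m$ and $\rho w=m+2\nu\nabla\rho$ belong to $X_N^3$. Therefore $\int\mathcal M\cdot u=\int\mathcal M\cdot w=0$. The first equality, combined with \eqref{eq:1}, is \eqref{eq:mech}. For the second, we differentiate \eqref{eq:1} and find $\rho(\partial_t+u\cdot\nabla)\partial_l\log\rho=-\partial_i(\rho\partial_lu^i)$. This gives the identity of \cite{BDL},
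\[
\rho(\partial_tu+u\cdot\nabla u)-2\nu\dive(\rho Du)=\rho(\partial_tw+u\cdot\nabla w)-2\nu\dive(\rho Au).
\]
Multiplied by $w$ and integrated, the right-hand side yields $\frac d{dt}\int\rho|w|^2/2+2\nu\int\rho|Au|^2$, since $Aw=Au$. The other terms of $\mathcal M$, tested with $u$, behave as in \eqref{eq:mech}. Tested with $\nabla\log\rho$ they give $\int\nabla p\cdot\nabla\log\rho$, $\kappa\int|\Delta\rho|^2$ and, using $\dive m=-\partial_t\rho$,
\[
-\e\int\Delta m\cdot\nabla\rho=\frac\e2\frac d{dt}\int|\nabla\rho|^2,\qquad
\e\int\rho^{-20}m\cdot\nabla\rho=\frac{\e}{18\cdot19}\frac d{dt}\int\rho^{-18}.\qedhere
\]
\end{proof}

\subsection{Uniform estimates}
We fix once and for all an exponent $B$ with
\[
\max\{a,7/5\}<B<a+1 .
\]
This is where the assumption $a>2/5$ is used.

\begin{proposition}\label{prop:est}
We have $T^*=\infty$ and $E(t)\le E_n^0$. For every $T$, the norms listed in Definition \ref{def:ws}(1), with $\MT=\rr\nabla u$, and the quantities
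\begin{equation}\label{eq:extra}
\|\theta\|_{L^B_{t,x}},\qquad\int_0^TJ_\e\,dt,\qquad\sup_{t\le T}\e\int\rho^{-18}
\end{equation}
are bounded independently of $n$ and $N$.
\end{proposition}
\begin{proof}
We work on $(0,\tau)$ with $\tau<\min\{T,T^*\}$. The constants do not depend on $\tau,n,N$.

\emph{Step 1: energy.} Adding the integral of \eqref{eq:3} to \eqref{eq:mech} gives $E'=-J_\e$. The mass is constant, and Nash's inequality gives $\int\Pi\ge-C-\frac\kappa4\|\nabla\rho\|_2^2$. Hence
\begin{equation}\label{eq:en}
\|\rho\|_{L^\infty_tH^1_x}+\|\rr u\|_{L^\infty_tL^2_x}+\|\rho\theta\|_{L^\infty_tL^1_x}+\int_0^\tau J_\e\,dt\le C.
\end{equation}

\emph{Step 2: temperature.} Put $Y=\iint\rho\theta^2$, $Z=\iint|\nabla\theta^{B/2}|^2$ and $\omega=a+1-B\in(0,1)$. Multiplying \eqref{eq:3} by $\theta^{-\omega}$ we get
\[
\frac{4k\omega}{B^2}Z+2\nu\iint\frac{\rho|Du|^2}{\theta^{\omega}}=\Big[\int\frac{\rho\theta^{1-\omega}}{1-\omega}\Big]_0^\tau+\iint\theta^{1-\omega}p_1\dive u.
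\]
By Young's inequality, \eqref{eq:low} and \eqref{eq:en}, we have $Z\le C(1+Y)$. By \eqref{eq:poinc} with $g=\theta^{B/2}$, we have $\int_0^\tau\|\theta\|_{3B}^B\,dt\le C(1+Z)$. H\"older's inequality gives
\[
\int\rho\theta^2\le\Big(\int\rho\theta\Big)^{\frac{5B-4}{5B-2}}\Big(\int\rho^6\Big)^{\frac1{3(5B-2)}}\Big(\int\theta^{3B}\Big)^{\frac5{3(5B-2)}}\le C\big(\|\theta\|_{3B}^B\big)^{\frac5{5B-2}}.
\]
The last exponent is smaller than $1$, because $B>7/5$. Thus $Y\le C(1+Y)^{5/(5B-2)}$, and $Y$ and $Z$ are bounded. Together with \eqref{eq:low}, this bounds $\theta^{b/2}$ in $L^2_tH^1_x$ for all $0<b\le B$. Taking $b=7/5$ and writing $\nabla\theta=\frac{10}7\theta^{3/10}\nabla\theta^{7/10}$, we obtain
\begin{equation}\label{eq:gt}
\|\nabla\theta\|_{L^{7/5}_tL^{7/4}_x}\le C.
\end{equation}

\emph{Step 3: BD entropy.} Since $\iint|\theta p_1\dive u|\le CY^{1/2}\|\rr Du\|_{L^2_{t,x}}$, identity \eqref{eq:mech} bounds $\rr Du$ in $L^2_{t,x}$. The right-hand side of \eqref{eq:bd} is then bounded in $L^1(0,\tau)$. By \eqref{eq:hyp},
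\[
\nabla p\cdot\nabla\log\rho=\frac{p_0'+\theta p_1'}{\rho}|\nabla\rho|^2+\frac{p_1}\rho\nabla\theta\cdot\nabla\rho\ge-R|\nabla\rho|^2-R|\nabla\theta||\nabla\rho|.
\]
By \eqref{eq:en}, \eqref{eq:gt} and interpolation,
\[
\iint|\nabla\theta||\nabla\rho|\le\|\nabla\theta\|_{L^{4/3}_tL^{3/2}_x}\|\nabla\rho\|_{L^4_tL^3_x}\le C\|\Delta\rho\|_{L^2_{t,x}}^{1/2}.
\]
This term is absorbed in \eqref{eq:bd}. We conclude that $\rr w$ is bounded in $L^\infty_tL^2_x$, that $\rr Au$ and $\Delta\rho$ are bounded in $L^2_{t,x}$, and that $\e\int\rho^{-18}\le C$. As $4\nu\nabla\rr=\rr(w-u)$, all the stated bounds follow.

Finally, all norms on $X_N$ are equivalent. So for fixed $n,N$ these bounds and \eqref{eq:min} control $\rho$, $m$ and $1/\rho$ uniformly, and $T^*=\infty$ by Lemma \ref{lem:loc}.
\end{proof}

\section{Compactness}\label{sec:comp}
We let first $N\to\infty$ and then $n\to\infty$. The thermodynamic part of the two limits is the same, and we treat it once.

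\subsection{Bounds independent of $n$}
We call $(\rho,u,\theta,\MT)$ \emph{admissible} if it meets all the requirements of Definition \ref{def:ws} except possibly (4), and $\theta\in L^B_{t,x}$. Its \emph{size} is the largest of the norms in Definition \ref{def:ws}(1) and of $\|\theta\|_{L^B_{t,x}}$. By \eqref{eq:entropy} and Proposition \ref{prop:est}, the Galerkin solutions are admissible, with size at most a constant $C_0$ independent of $n$ and $N$.

Every admissible quadruple of size at most $C_0$ satisfies
\begin{equation}\label{eq:ub}
\|\rho\|_{L^4_tL^\infty_x}+\|\rho\|_{L^{10}_{t,x}}+\|\Sigma/\rr\|_{L^2_{t,x}}+\|\rr\,s\|_{L^\infty_tL^4_x}\le C .
\end{equation}
This follows from $\|\rho\|_\infty^2\le C\|\rho\|_{H^1}\|\rho\|_{H^2}$ and from the pointwise bounds
\begin{equation}\label{eq:pt}
|p|/\rr\le C(\rr\,\theta+\rr+\rho^{\frac92}),\qquad\rr|s|\le C\big(\rr+\rr|\log\rho|+\rho^{\frac13}(\rho\theta)^{\frac16}\big).
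\end{equation}

\subsection{Convergence Lemma}
\begin{lemma}\label{lem:conv}
Let $(\rho_i,u_i,\theta_i,\MT_i)$ be admissible with size at most $C_0$. Assume that $\rho_i^0\to\rho^0$ and $\rho^0_is^0_i\to\rho^0s^0$ in $L^1$, that $\limsup E_i^0\le E^0$, and that $\{\rho_iu_i\}$ is precompact in $L^1_{t,x}$. Then there is a quadruple $(\rho,u,\theta,\MT)$, admissible for the limit data and of size at most $C_0$, such that along a subsequence
\begin{align}
&\rho_i\to\rho\ \text{ in }L^2_tH^1_x\cap L^2_tL^\infty_x\cap C([0,T];L^2)\text{ and a.e.},\label{eq:c1}\\
&u_i\to u,\quad\theta_i\to\theta\ \text{ a.e.\ in }\{\rho>0\},\label{eq:c2}\\
&\Delta\rho_i\weakto\Delta\rho,\quad\mathbf 1_{\{\rho>0\}}\MT_i\weakto\MT\ \text{ weakly in }L^2_{t,x}.\label{eq:c3}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: density and velocity.} The continuity equation bounds $\partial_t\rho_i$ in $L^\infty_tW^{-1,3/2}_x$, so \eqref{eq:c1} follows from the Aubin-Lions lemma. We may assume \eqref{eq:c3}, which defines $\MT$, and that $\rho_iu_i\to m$ in $L^1_{t,x}$ and a.e. Since $\rr_iu_i$ is bounded in $L^2_{t,x}$, we have $m=0$ on $\{\rho=0\}$. We put $u=m/\rho$ on $\{\rho>0\}$ and $u=0$ elsewhere. The continuity equation passes to the limit. Recall that $\nabla\rho=0$ a.e.\ on $\{\rho=0\}$. Hence, for every bounded continuous function $\beta$,
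\begin{equation}\label{eq:c4}
\sqrt{\rho_i}\beta(u_i)\to\rr\beta(u),\qquad\beta(u_i)\nabla\rho_i\to\beta(u)\nabla\rho\qquad\text{in }L^2_{t,x}.
\end{equation}
The first limit vanishes on the vacuum, so \eqref{eq:c3} and \eqref{eq:c4} give \eqref{eq:chain}.

\emph{Step 2: temperature.} Let $G_i=\theta_i^a$. Then $G_i$ is bounded in $L^{B/a}_{t,x}$, and $\nabla G_i=2\theta_i^{a/2}\nabla\theta_i^{a/2}$ is bounded in $L^q_{t,x}$ with $\frac1q=\frac12+\frac a{2B}<1$. We may assume that $G_i\weakto G$ and $\nabla G_i\weakto\nabla G$ in these spaces. In the spirit of \cite{F}, we \emph{define} $\theta=G^{1/a}$. We may also assume that $\ell_i=\log\theta_i\weakto\ell$ in $L^2_tH^1_x$.

The distribution $\partial_t(\rho_is_i)+\dive(\rho_is_iu_i)-\frac ka\Delta G_i$ is a nonnegative measure. Testing it with functions of $t$ alone shows that its mass is bounded. So $\partial_t(\rho_is_i)$ is bounded as an $H^{-3}$-valued measure, while $\rho_is_i$ is bounded in $L^\infty_tL^2_x$. Therefore $\{\rho_is_i\}$ is precompact in $L^2_tH^{-1}_x$. As $\rho_iP(\rho_i)$ converges in $L^2_{t,x}$, we find $\rho_i\ell_i\to\rho\ell$ in $L^2_tH^{-1}_x$. By \eqref{eq:c1}, also $\rho_i\ell\to\rho\ell$ in this space. Consequently
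\[
\iint\rho_i|\ell_i-\ell|^2\le\|\rho_i\ell_i-\rho_i\ell\|_{L^2_tH^{-1}_x}\|\ell_i-\ell\|_{L^2_tH^1_x}\to0.
\]
Along a subsequence $\theta_i\to e^\ell$ a.e.\ in $\{\rho>0\}$. Weak and pointwise limits agree, so $e^\ell=\theta$ there. This proves \eqref{eq:c2}.

\emph{Step 3: the inequalities.} By \eqref{eq:pt} and \eqref{eq:c2}, $\sqrt{\rho_i}s_i\to\rr s$ in measure, and by \eqref{eq:ub} also in $L^2_{t,x}$. The limit vanishes on the vacuum and $\mathbf 1_{\{\rho>0\}}\sqrt{\rho_i}u_i\weakto\rr u$. Thus $\rho_is_i\weakto\rho s$ and $\rho_is_iu_i\weakto\rho su$ in $L^1_{t,x}$.

Let $\phi\ge0$. Since $\mathbf 1_{\{\rho>0\}}\theta_i^{-1/2}\MS_i\weakto\theta^{-1/2}\MS$ in $L^2_{t,x}$, the first part of $\iint\sigma\phi$ is lower semicontinuous. For the second part, every bounded vector field $\xi$ satisfies
\[
\liminf_i\iint\phi\frac{|\nabla G_i|^2}{G_i}\ge\lim_i\iint\phi\,(2\xi\cdot\nabla G_i-|\xi|^2G_i)=\iint\phi\,(2\xi\cdot\nabla G-|\xi|^2G).
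\]
The supremum of the right-hand side over $\xi$ is $\iint\phi|\nabla G|^2/G=4\iint\phi|\nabla\theta^{a/2}|^2$. This proves the entropy inequality and, with $\phi=1$, the bound on $\theta^{a/2}$.

By \eqref{eq:c1} and \eqref{eq:ub}, $\Pi(\rho_i)$ and $|\nabla\rho_i|^2$ converge in $L^1_{t,x}$. The energy inequality and the remaining bounds follow from Fatou's lemma and weak lower semicontinuity.
\end{proof}

\subsection{The limit $N\to\infty$}
For a quadruple with $\rho>0$ and $\MT=\rr\nabla u$ we write $m=\rho u$ and
\begin{equation}\label{eq:fg}
f=u\cdot\nabla u-\frac\Sigma\rho\nabla\log\rho+\e\rho^{-19}u,\qquad g=\frac\Sigma\rho+\kappa\Delta\rho\,\mathbb I+\e\nabla m .
\end{equation}
For smooth functions, $\mathcal M/\rho=\partial_tu+f-\dive g$.

\begin{proposition}\label{prop:N}
For every $n$ there is a quadruple, admissible for the data $(\rho_n^0,u^0_n,\theta_n^0)$ and of size at most $C_0$, with the following properties:
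\[
1/\rho\in L^4_tL^\infty_x,\quad u\in L^{8/5}_tH^1_x\cap L^8_tL^2_x,\quad\MT=\rr\nabla u,\quad f\in L^1_{t,x},\quad g\in L^{8/5}_tL^2_x,
\]
$\sqrt\e\|\nabla m\|_{L^2_{t,x}}\le C$ with $C$ independent of $n$, and, in the sense of distributions,
\begin{equation}\label{eq:u}
\partial_tu+f=\dive g,\qquad u(0)=u_n^0.
\end{equation}
\end{proposition}
\begin{proof}
We denote the Galerkin solutions by the index $N$. The bounds in this proof may depend on $n$. By \eqref{eq:min} and \eqref{eq:extra}, $1/\rho_N$ is bounded in $L^4_tL^\infty_x$. Hence $u_N$ and $\nabla\log\rho_N$ are bounded in $L^8_tL^2_x$, while $\nabla u_N$, $\Sigma_N/\rho_N$ and $g_N$ are bounded in $L^{8/5}_tL^2_x$. Moreover $\rho_N^{-9}u_N$ is bounded in $L^2_{t,x}$ and
\[
\iint\rho_N^{-22}\le\|1/\rho_N\|^4_{L^4_tL^\infty_x}\sup_t\int\rho_N^{-18}\le C.
\]
So $\rho_N^{-19}u_N$ is bounded in $L^{22/21}_{t,x}$, and $f_N$ is bounded in $L^1_{t,x}$.

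Let $\mathbb P_N$ be the orthogonal projection onto $X_N^3$. By \eqref{eq:gal}, $\partial_t\mathbb P_Nu_N=\mathbb P_N(\dive g_N-f_N)$, and this is bounded in $L^1_tH^{-2}_x$. Also $\|u_N-\mathbb P_Nu_N\|_{L^{8/5}_tL^2_x}\le C/N$. By the Aubin-Lions lemma $\{u_N\}$ is precompact in $L^{8/5}_tL^2_x$, and by interpolation in $L^{8/3}_tL^2_x$. As $\{\rho_N\}$ is precompact in $C([0,T];L^2)$, Lemma \ref{lem:conv} applies.

We may assume that, for a.e.\ $t$, $\rho_N(t)\to\rho(t)$ uniformly and in $H^1$. Fatou's lemma gives $1/\rho\in L^4_tL^\infty_x$, so \eqref{eq:c2} holds almost everywhere. By Vitali's theorem, $\nabla\log\rho_N\to\nabla\log\rho$ in $L^{8/3}_tL^2_x$. The sequences $\nabla u_N$ and $\Sigma_N/\rho_N$ converge weakly in $L^{8/5}_tL^2_x$ to $\nabla u$ and $\Sigma/\rho$, with $\MT=\rr\nabla u$, and the drag converges in $L^1_{t,x}$. Thus $f_N\to f$ and $g_N\to g$ in the sense of distributions. We pass to the limit in \eqref{eq:gal} for a fixed trigonometric polynomial $\varphi$, and obtain \eqref{eq:u} by density.
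\end{proof}

\subsection{The Truncations}\label{sec:trunc}
Fix a smooth function $\Gamma:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\delta,\la\in(0,1)$ and $l=1,2,3$ define
\[
\beta^l_\delta(y)=y_l\,\Gamma(\delta|y|),\qquad\chi_\la(\rho)=\Gamma(\la\rho)\,\Gamma(-\la\log\rho),\qquad\chi_\la(0)=0.
\]
Then $\beta_\delta^l\in C_c^\infty(\R^3)$ equals $y_l$ for $|y|\le1/\delta$, and $\chi_\la\in C_c^\infty((0,\infty))$ equals $1$ on $[e^{-1/\la},1/\la]$. Direct differentiation shows that
\begin{equation}\label{eq:tr}
\begin{gathered}
|\beta_\delta^l|\le\min\{|y|,2/\delta\},\qquad|\nabla_y\beta_\delta^l|\le C,\qquad|\nabla_y^2\beta_\delta^l|\le C\delta,\\
\rho|\chi_\la'(\rho)|\le C\la(1+\rho),\qquad\rr\,\chi_\la(\rho)\le2/\sqrt\la.
\end{gathered}
\end{equation}
The logarithm is what keeps $\rho\chi_\la'$ small near $\rho=0$. To shorten the formulas we write $\chi,\chi'$ for $\chi_\la(\rho),\chi'_\la(\rho)$, and $\beta,\beta',\beta''$ for $\beta^l_\delta$ and its gradient and Hessian evaluated at $u$.

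\begin{proposition}\label{prop:trunc}
Let $\psi\in C^\infty_c([0,T)\times\T)$ and $\Phi=\chi\beta'\psi$. The quadruple of Proposition \ref{prop:N} satisfies
\begin{equation}\label{eq:ren}
\begin{aligned}
&\int\rho_n^0\chi_\la(\rho^0_n)\beta^l_\delta(u^0_n)\psi(0)+\iint\rho\chi\beta\,(\partial_t\psi+u\cdot\nabla\psi)\\
&=\iint\Big[\rho^2\chi'\beta\psi\dive u+\Sigma:\nabla\Phi+\kappa\Delta\rho\dive(\rho\Phi)+\e\nabla m:\nabla(\rho\Phi)+\e\rho^{-18}u\cdot\Phi\Big].
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
Let $h(\rho)=\rho\chi_\la(\rho)$, and choose $\zeta\in C_c^\infty((0,\infty))$ equal to $1$ near the support of $h$. Following \cite{LV,AS2}, we consider $v=\zeta(\rho)u$. Where $\rho$ lies in the support of $\zeta$, the fields $\nabla u$, $g$ and $u\otimes\nabla\rho=\nabla m-\rho\nabla u$ are square integrable. Hence $v\in L^2_tH^1_x$ and $\zeta(\rho)g\in L^2_{t,x}$. Note also that $\partial_t\rho=-\dive m\in L^2_{t,x}$.

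We mollify \eqref{eq:u} in $x$. The mollified velocity is absolutely continuous in time, so we may multiply by $\zeta(\rho)$ and use the product rule. The mollifications of $u,f,g$ converge in $L^2_{t,x}$, $L^1_{t,x}$ and $L^{8/5}_tL^2_x$ respectively, and $\nabla\zeta(\rho)\in L^\infty_tL^2_x$. In the limit we get
\[
\partial_tv=\tilde f+\dive(\zeta(\rho)g),\qquad\tilde f=\zeta'(\rho)\partial_t\rho\,u-\zeta(\rho)f-g\nabla\zeta(\rho)\in L^1_{t,x},
\]
with $v(0)=\zeta(\rho_n^0)u^0_n$.

Now we mollify this equation in $x$, call $v_j$ the mollified field, and multiply by $h(\rho)\nabla_y\beta^l_\delta(v_j)\psi$. As $j\to\infty$ these multipliers are uniformly bounded and converge in $L^2_tH^1_x$ and, along a subsequence, almost everywhere. We can therefore pass to the limit. On the set where $\rho$ lies in the support of $h$, we have $v=u$, $\nabla v=\nabla u$ and $\tilde f=-f$ a.e. The result is
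\[
-\int h(\rho^0_n)\beta^l_\delta(u_n^0)\psi(0)-\iint h\beta\,\partial_t\psi=\iint\Big[h'\partial_t\rho\,\beta\psi-f\cdot\rho\Phi-g:\nabla(\rho\Phi)\Big].
\]
We insert \eqref{eq:fg}. The two terms $\Phi\cdot\Sigma\nabla\log\rho$ cancel. The convective term equals $-\iint h\psi\,u\cdot\nabla\beta=\iint\beta\dive(h\psi u)$. Finally,
\[
h'\partial_t\rho+\dive(hu)=(h-\rho h')\dive u=-\rho^2\chi'\dive u,
\]
and \eqref{eq:ren} follows.
\end{proof}

\subsection{Proof of the existence theorem}
\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $(\rho_n,u_n,\theta_n,\MT_n)$ be given by Proposition \ref{prop:N}. We omit the index $n$ where no confusion can arise.

\emph{Step 1: the remainders.} Expanding the derivatives of $\Phi$ in \eqref{eq:ren} we obtain
\begin{equation}\label{eq:ren2}
\begin{aligned}
&\int\rho_n^0\chi_\la(\rho^0_n)\beta^l_\delta(u^0_n)\psi(0)+\iint\rho\chi\beta\,(\partial_t\psi+u\cdot\nabla\psi)\\
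&\qquad-\iint\chi\beta'\cdot\big(\Sigma\nabla\psi+\kappa\Delta\rho\,\nabla(\rho\psi)\big)=\sum_{i=1}^5\iint\mathcal R_i\psi+\mathcal Q_n(\psi).
\end{aligned}
\end{equation}
Here $\mathcal Q_n(\psi)$ is the sum of the last two terms of \eqref{eq:ren}. By \eqref{eq:tr}, the remainders satisfy
\begin{align*}
\mathcal R_1&=\rho^{\frac32}\chi'\beta\tr\MT,&|\mathcal R_1|&\le C\tfrac\la\delta(1+\rho)\rr\,|\MT|,\\
\mathcal R_2&=\chi\,\tfrac{\Sigma}{\rr}:(\beta''\MT),&|\mathcal R_2|&\le C\delta\,\big|\tfrac{\Sigma}{\rr}\big||\MT|,\\
\mathcal R_3&=\chi'\beta'\cdot\Sigma\nabla\rho,&|\mathcal R_3|&\le C\la\,\big|\tfrac{\Sigma}{\rr}\big|\big(|\nabla\rr|+\rr|\nabla\rho|\big),\\
\mathcal R_4&=\kappa\rr\,\chi\Delta\rho\tr(\beta''\MT),&|\mathcal R_4|&\le C\tfrac{\delta}{\sqrt\la}|\Delta\rho||\MT|,\\
\mathcal R_5&=\kappa\rho\chi'\Delta\rho\,\beta'\cdot\nabla\rho,&|\mathcal R_5|&\le C\la(1+\rho)|\nabla\rho||\Delta\rho|.
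\end{align*}
By \eqref{eq:ub}, each bound is a product of two functions bounded in $L^2_{t,x}$. Therefore, with $C$ independent of $n,\delta,\la$,
\begin{equation}\label{eq:R}
\sum_{i=1}^5\|\mathcal R_i\|_{L^1_{t,x}}\le C\Big(\frac\la\delta+\frac\delta{\sqrt\la}+\la+\delta\Big).
\end{equation}
For fixed $\delta$ and $\la$, the quantities $\rho$, $1/\rho$ and $u$ are bounded where $\chi\beta'\ne0$, and $\nabla(\rho\chi\beta')$ is bounded in $L^2_{t,x}$. Since $\sqrt\e\,\nabla m$ is bounded in $L^2_{t,x}$, we get
\begin{equation}\label{eq:Q}
|\mathcal Q_n(\psi)|\le C(\delta,\la)\sqrt\e\,\|\psi\|_{L^\infty_tW^{1,\infty}_x}.
\end{equation}

\emph{Step 2: compactness of the momentum.} Fix $\delta$ and $\la$. By \eqref{eq:ren2}-\eqref{eq:Q}, $\partial_t(\rho\chi\beta)$ is bounded in $L^1_tH^{-3}_x$. Also $\rho\chi\beta$ is bounded in $L^2_tH^1_x$. Hence $\{\rho_n\chi_\la(\rho_n)\beta_\delta^l(u_n)\}_n$ is precompact in $L^1_{t,x}$. On the other hand,
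\[
\iint|\rho u^l-\rho\chi\beta|\le\iint\rho|u|\big(\mathbf 1_{\{|u|>1/\delta\}}+\mathbf 1_{\{\rho<e^{-1/\la}\}}+\mathbf 1_{\{\rho>1/\la\}}\big)\le C(\delta+\sqrt\la)
\]
uniformly in $n$. So $\{\rho_nu_n\}$ is precompact in $L^1_{t,x}$. Lemma \ref{lem:conv} provides a limit $(\rho,u,\theta,\MT)$, admissible for the data \eqref{eq:id}. It remains to prove \eqref{eq:wmom}.

\emph{Step 3: the limit $n\to\infty$.} We keep $\delta$ and $\la$ fixed. The function $\chi_\la$ vanishes near $0$. Thus, by \eqref{eq:c1} and \eqref{eq:c2}, the quantities $\rho\chi\beta$, $\rho\chi\beta u$, $\rr\chi\beta'$ and $\chi\beta'$ converge boundedly almost everywhere, and their limits vanish on the vacuum. The term $\chi\beta'p$ converges a.e.\ and is bounded in $L^2_{t,x}$, and $\chi\beta'\cdot\nabla(\rho\psi)$ converges in $L^2_{t,x}$. Using also \eqref{eq:c3}, we see that the left-hand side of \eqref{eq:ren2} converges to the same expression evaluated at $(\rho,u,\theta,\MT)$ and at the data \eqref{eq:id}. Call this expression $\mathcal L_{\delta,\la}(\psi)$. By \eqref{eq:R} and \eqref{eq:Q},
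\[
|\mathcal L_{\delta,\la}(\psi)|\le C\|\psi\|_{L^\infty_{t,x}}\Big(\frac\la\delta+\frac\delta{\sqrt\la}+\la+\delta\Big).
\]

\emph{Step 4: removal of the truncations.} As in \cite{AS1}, we tie the two scales by taking $\delta=\la^{3/4}$. The last bound is then $O(\la^{1/4})$. As $\la\to0$ we have, pointwise, $\beta\to u^l$, $\beta'\to e_l$ and $\chi\to\mathbf 1_{\{\rho>0\}}$. The fields $\Sigma$ and $\nabla(\rho\psi)$ vanish a.e.\ on $\{\rho=0\}$. The functions $\rho|u|$, $\rho|u|^2$, $|\Sigma|$ and $|\Delta\rho||\nabla(\rho\psi)|$ are integrable. By dominated convergence, $\mathcal L_{\delta,\la}(\psi)$ tends to the left-hand side of \eqref{eq:wmom}, which is therefore zero.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:ws}
\begin{proof}[Proof of Theorem \ref{teo:ws}]
The constants may now depend on both solutions. A bar denotes evaluation at $(r,\Theta)$, and $D_t=\partial_t+U\cdot\nabla$. We put
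\[
v=u-U,\qquad d=\rho-r,\qquad\eta=\frac\theta\Theta-1-\log\frac\theta\Theta,\qquad\MD(t)=\int\rho|v|^2+\rho\eta+d^2+|\nabla d|^2.
\]
Since $\theta/\Theta$ is bounded away from zero, we have $\log^2(\theta/\Theta)\le C\eta$. Moreover, $\eta$ is comparable to $|\theta-\Theta|^2$ where $\theta$ is bounded, and to $\theta$ where $\theta>2\Theta$. Since $d$ is bounded in $H^1$, we also have $\int|d|^5\le C\MD$.

\emph{Step 1: the relative energy.} Let $F(\rho,\theta)=\rho\theta+\Pi(\rho)-\theta\rho s$ be the free energy and let $\mu=\partial_\rho F$. Then $p=\rho\mu-F$, $\partial_\theta F=-\rho s$ and $\partial^2_\rho F=\partial_\rho p/\rho\ge-R$. Define
\begin{align*}
\mathcal E&=\int\rho\frac{|v|^2}2+\Theta\rho\eta+F(\rho,\Theta)-\bar F-\bar\mu d+\frac\kappa2|\nabla d|^2\\
&=E+\int\Big[-\rho u\cdot U+\rho\frac{|U|^2}2-\Theta\rho s-\rho(\bar\mu-\kappa\Delta r)+\bar p+\frac\kappa2|\nabla r|^2\Big].
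\end{align*}
This functional vanishes on the initial data. The pressure need not be monotone, so as in \cite{GLT} we add a multiple of $\|d\|_2^2$:
\begin{equation}\label{eq:coer}
c\,\MD\le\mathcal E+(R+1)\|d\|_2^2 .
\end{equation}
The continuity equation gives
\begin{equation}\label{eq:d}
\|d(\tau)\|_2^2=2\int_0^\tau\!\!\int\nabla d\cdot(\rho v+dU)\le C\int_0^\tau(1+\|\rho\|_\infty)\,\MD\,dt.
\end{equation}

We now use the energy inequality, the momentum equation tested with $U$, the entropy inequality tested with $\Theta$, and the continuity equation tested with $|U|^2/2-\bar\mu+\kappa\Delta r$. The smooth solution satisfies $D_tr=-r\dive U$ and
\begin{align*}
D_tU&=-\nabla(\bar\mu-\kappa\Delta r)-\bar s\nabla\Theta+\frac{2\nu}r\dive(rDU),\\
D_t\bar\mu&=-\overline{\partial_\rho p}\,\dive U+\Big(\frac{p_1(r)}r-\bar s\Big)D_t\Theta,\qquad D_t\bar p=-r\,\overline{\partial_\rho p}\,\dive U+p_1(r)D_t\Theta.
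\end{align*}
The terms containing $v\cdot\nabla(\bar\mu-\kappa\Delta r)$ cancel. We find $\mathcal E(\tau)\le\int_0^\tau(I_1+\dots+I_5)\,dt$ for a.e.\ $\tau$, where
\begin{align*}
I_1&=-\int\Big[\rho\,(v\cdot\nabla U)\cdot v+\rho(s-\bar s)\,v\cdot\nabla\Theta\Big],\\
I_2&=\kappa\int\Big[\Delta\rho\dive(\rho U)+\rho D_t\Delta r-\partial_tr\,\Delta r\Big]=\kappa\int\Delta d\,\dive(dU),\\
I_3&=-\int\Big[\big(p-\bar p-\overline{\partial_\rho p}\,d\big)\dive U+\Big(\rho(s-\bar s)+\frac{p_1(r)}rd\Big)D_t\Theta\Big],\\
I_4&=2\nu\int\Big[\rr\,\MS:DU-\frac\rho r\,v\cdot\dive(rDU)-\frac\Theta\theta|\MS|^2\Big],\\
I_5&=\int\Big[\frac ka\nabla\theta^a\cdot\nabla\Theta-\frac{4k}{a^2}\Theta|\nabla\theta^{\frac a2}|^2\Big].
\end{align*}

\emph{Step 2: the inviscid terms.} We have $\rho|P(\rho)-P(r)|^2\le R^2\rho\log^2(\rho/r)\le Cd^2$, whence $I_1\le C\MD$. Integrating by parts twice gives $I_2\le C\|d\|_{H^1}^2\le C\MD$. By Taylor's formula and \eqref{eq:hyp},
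\begin{align*}
\Big|p-\bar p-\overline{\partial_\rho p}\,d-\rho(\theta-\Theta)\frac{p_1(r)}r\Big|&\le C\big(d^2+|d|^5+\rho|\theta-\Theta|\min\{1,|d|\}\big),\\
\Big|\rho(s-\bar s)+\frac{p_1(r)}rd-\rho\Big(\frac\theta\Theta-1\Big)\Big|&\le\rho\eta+Cd^2.
\end{align*}
Separating the sets $\{\theta\le2\Theta\}$ and $\{\theta>2\Theta\}$, we see that $\rho|\theta-\Theta|\min\{1,|d|\}\le C(\rho\eta+d^2)$. Equation \eqref{eq:3} for the smooth solution then yields $I_3\le C\MD+I_4'+I_5'$, with
\[
I_4'=-2\nu\int\rho\Big(\frac\theta\Theta-1\Big)|DU|^2,\qquad I_5'=-k\int\frac\rho r\Big(\frac\theta\Theta-1\Big)\dive(\Theta^a\nabla\Theta).
\]

\emph{Step 3: the viscous terms.} Let $z=\rho/r$. By \eqref{eq:T}, $\nabla(\rho v)=\rr\,\MT-\rho\nabla U+v\otimes\nabla\rho$. We integrate $\rho v\cdot\dive DU$ by parts and get
\[
I_4+I_4'=2\nu\int\Big[-\Big|\sqrt{\tfrac\Theta\theta}\,\MS-\sqrt{\tfrac{\rho\theta}\Theta}\,DU\Big|^2+r\,v\cdot DU\,\nabla z\Big]\le C\|\rr v\|_2\|\nabla\sqrt z\|_2.
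\]
On $\{z\ge1/2\}$ we have $|\nabla\sqrt z|\le|\nabla(d/r)|$. The set $\{z<1/2\}$ has measure at most $C\|d\|_4^4\le C\MD^2$. By Lemma \ref{lem:el}(3),
\[
\|\nabla\sqrt z\|_2^2\le C\MD+C\|\nabla\sqrt z\|_4^2\,\MD\le C(1+\|\rho\|_{H^2})\,\MD .
\]
Hence $I_4+I_4'\le C(1+\|\rho\|_{H^2})\MD$.

\emph{Step 4: the conduction terms.} Let $y=(\theta/\Theta)^{a/2}\in L^2_tH^1_x$. Substituting $\theta^a=\Theta^ay^2$ and integrating by parts, we obtain the identity
\[
I_5-\frac ka\int(y^2-1)\dive(\Theta^a\nabla\Theta)=-\frac{4k}{a^2}\int\Theta^{a+1}|\nabla y|^2.
\]
The functions $\theta/\Theta-1$ and $(y^2-1)/a$ agree to first order at $\theta=\Theta$. Therefore
\[
\Big|\frac\rho r\Big(\frac\theta\Theta-1\Big)-\frac{y^2-1}a\Big|\le C\rho\eta+C\big(|d|+\rho\mathbf 1_{\{\theta>2\Theta\}}\big)|y-1|(1+y).
\]
By H\"older's inequality,
\[
\|\rho\mathbf 1_{\{\theta>2\Theta\}}\|_{3/2}\le\|\rho\|_3^{1/2}\|\rho\mathbf 1_{\{\theta>2\Theta\}}\|_1^{1/2}\le C\MD^{1/2},
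\]
and by \eqref{eq:poinc}, $\|y-1\|_6\le C(\|\nabla y\|_2+\MD^{1/2})$. It follows that
\[
I_5+I_5'\le-c\|\nabla y\|_2^2+C\MD+C\MD^{1/2}\big(\|\nabla y\|_2+\MD^{1/2}\big)(1+\|y\|_6)\le C(1+\|y\|_6^2)\,\MD.
\]

Combining Steps 2-4 with \eqref{eq:coer} and \eqref{eq:d}, we arrive at
\[
\MD(\tau)\le C\int_0^\tau\big(1+\|\rho\|_{H^2}+\|y\|_6^2\big)\,\MD\,dt\qquad\text{for a.e. }\tau.
\]
The coefficient is integrable and $\MD$ is bounded, so $\MD=0$ by Gronwall's lemma. Thus $\rho=r>0$, and then $u=U$ and $\theta=\Theta$.
\end{proof}

\end{document}
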